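\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}

\title{\bf Identifiability and Estimation of Latent Extremes\\ under Nonlinear Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent latent variables cannot in general be recovered from a nonlinear mixture. We show that their extremes can. Suppose only that the mixing map is quasiconformal, which for a diffeomorphism means that its Jacobian has a bounded condition number. Then the extreme events and the extreme value index of every source with a long-tailed density are determined by the distribution of one observation. If all sources are long-tailed, each is determined everywhere up to bounded distortion. The tail condition is sharp: under von Mises' condition, the extremes of a source are identifiable if and only if its hazard rate tends to zero. For bi-Lipschitz and, more generally, quasi-isometric mixing, we estimate all positive latent indices without moment assumptions and without estimating the mixing map. If the map grows linearly along the latent axes, the resulting Hill and moment estimators are asymptotically equivalent to those computed from the unobserved sources. Lower bounds show that the exponents in our rates cannot be improved.
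\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the observations $\bx_1,\ldots,\bx_n$ are generated by
\begin{equation}\label{eq:model}
\bx_i=f(\bz_i),\qquad i=1,\ldots,n,
\end{equation}
where $f$ is an unknown map and the latent vector $\bz_i\in\R^p$, $p\ge2$, has independent components, called sources. In risk analysis one wants to know how heavy the tail of each source is, and which source caused a given extreme observation.

Virta, Lietz\'en, Viitasaari and Ilmonen (2024) posed the problem of estimating the latent extreme value indices in \eqref{eq:model} for smooth bijective $f$. They showed that the Hill and moment estimators keep their limiting distributions if the sources are first estimated accurately enough. The first-stage estimators in their examples are for linear $f$, and at the usual rate $\sqrt n$ their conditions require all indices to be below $1/2$.

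For nonlinear $f$ there is a more basic obstacle. Linear mixtures of non-Gaussian sources are identifiable (Comon, 1994), but nonlinear mixtures are not: many unrelated maps turn $\bx_i$ into a vector with independent components (Hyv\"arinen and Pajunen, 1999). A consistent first stage therefore does not exist, and it is not clear that the latent tails are even well defined.

Known identifiability results for nonlinear mixtures add information, such as auxiliary variables or temporal structure (see Hyv\"arinen, Khemakhem and Monti, 2024), or impose exact constraints on $f$, such as conformality (Buchholz, Besserve and Sch\"olkopf, 2022). Two further lines of work are the closest to ours. Buchholz and Sch\"olkopf (2024) and Nelson et al.\ (2026) prove approximate identifiability when $f$ is nearly isometric. Barin-Pacela et al.\ (2024) identify quantized sources from axis-parallel jumps of the density, and Manring and Huang (2026) identify real analytic mixtures from kinks of the density. In extreme value theory, heavy-tailed factors have been recovered by clustering the directions of the largest observations (Jan{\ss}en and Wan, 2020; Avella Medina, Davis and Samorodnitsky, 2024). The factor models studied there are linear or max-linear, and the directions of the largest observations reveal only the heaviest factors.

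We show that heavy tails alone make the extremes of the sources identifiable. The densities may be smooth, the observations may be independent, and $f$ may be arbitrarily far from linear as long as its distortion is bounded. The class of maps is large enough to raise the size of the observations to any power, so the observed tail index carries no information about the latent ones. The latent indices are identifiable nevertheless. While one source is extreme, the others continue to fluctuate on their ordinary scale, and these fluctuations provide a unit of length that every representation with independent components must respect.

\subsection{Scope and structure of the paper}

We answer three questions. The first is what can be identified. Theorems~\ref{thm:tail} and~\ref{thm:global} show that long tails are identifiable under quasiconformal mixing, and Theorem~\ref{thm:sharp} shows that other tails are not. The second is how to estimate the indices. Theorems~\ref{thm:cluster} and~\ref{thm:oracle} do this for quasi-isometric $f$, a class that contains all bi-Lipschitz maps, though not all quasiconformal ones. The third is the cost of not knowing $f$, which is bounded from below in Theorem~\ref{thm:lower}.

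Several tools are borrowed. Rescaling and compactness arguments are standard in quasiconformal geometry, and Le Donne and Xie (2016) use parallel fibres as a unit of length to show that fibre-preserving quasisymmetric maps are bi-Lipschitz. In our setting no fibres are assumed to be preserved, and the structure has to be derived from independence. The counterexamples adapt the measure-preserving rotations of Hyv\"arinen and Pajunen (1999). The clustering step is of the type introduced by Ester et al.\ (1996). The lower bounds combine the two-point method of Hall and Welsh (1984) with the flow construction of Moser (1965).

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:ident} and~\ref{sec:est} treat identifiability and estimation, Section~\ref{sec:examples} gives examples, and Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Preliminaries on extreme value theory and quasiconformal maps}\label{sec:prelim}

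We write $|\cdot|$ for the maximum norm and $\be_j$ for the coordinate vectors. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. The constant $C$ may change from line to line.

For a distribution function $F$, let $\bar F=1-F$, let $U=(1/\bar F)^{\leftarrow}$, and let $t^*$ be the right endpoint. Suppose that $F$ is in the domain of attraction of the extreme value distribution with index $\gamma$. We use the following standard facts (de Haan and Ferreira, 2006, Chapter~1 and Appendix~B). If $\gamma>0$, then $\bar F(\lambda t)/\bar F(t)\to\lambda^{-1/\gamma}$ locally uniformly in $\lambda>0$, $t\bar F(U(t))\to1$ and $\log U(t)/\log t\to\gamma$. Moreover, Potter's bound $\bar F(\lambda t)\le2\lambda^{-1/(2\gamma)}\bar F(t)$ holds for $\lambda\ge1$ and large $t$. If $\gamma\le0$, then either $t^*<\infty$, or $\gamma=0$ and $\bar F(\lambda t)/\bar F(t)\to0$ for all $\lambda>1$. In particular,
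\begin{equation}\label{eq:logindex}
\gamma=\lim_{t\to\infty}\frac{\log t}{-\log\bar F(t)}\qquad\text{whenever }t^*=\infty.
\end{equation}

For a sample with decreasing order statistics $y_{(1)}\ge y_{(2)}\ge\cdots$, put
\[
M^{(a)}=\frac1{k_n}\sum_{i=1}^{k_n}\Big(\log\frac{y_{(i)}}{y_{(k_n+1)}}\Big)^a,\qquad a=1,2.
\]
The estimator of Hill (1975) is $\hat\gamma_H=M^{(1)}$. The moment estimator of Dekkers, Einmahl and de Haan (1989) is $\hat\gamma_M=M^{(1)}+1-\frac12\{1-(M^{(1)})^2/M^{(2)}\}^{-1}$.

We say that a random variable has a \emph{long right tail} if, on some half-line $(T,\infty)$, its law has a positive density $\phi$ with
\begin{equation}\label{eq:long}
\sup_{|r|\le1}\Big|\frac{\phi(t+r)}{\phi(t)}-1\Big|\to0,\qquad t\to\infty.
\end{equation}
Integration gives $\bar F(t+r)/\bar F(t)\to1$ for each $r$. Long left tails are defined by reflection. Pareto, Student and lognormal distributions have long right tails, as do Weibull distributions with shape below one.

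A continuous $F$ satisfies \emph{von Mises' condition} if it has a positive differentiable density $\phi$ near $t^*$ and the reciprocal hazard rate $a=\bar F/\phi$ satisfies $a'(t)\to\gamma\in\R$ as $t\uparrow t^*$. Since $(\log\phi)'=-(1+a')/a$, such a tail is long if $a(t)\to\infty$. The converse follows directly from \eqref{eq:long}.

The \emph{tail dependence coefficient} of two random variables is the limit, as $v\downarrow0$, of $v^{-1}$ times the probability that both exceed their $(1-v)$-quantiles.

We call a homeomorphism $h:\R^p\to\R^p$ \emph{quasiconformal} if there is an increasing homeomorphism $\eta$ of $[0,\infty)$ such that
\begin{equation}\label{eq:qs}
\frac{|h(\bv)-h(\bu)|}{|h(\bv')-h(\bu)|}\le\eta\Big(\frac{|\bv-\bu|}{|\bv'-\bu|}\Big)\qquad\text{for all }\bu,\bv\text{ and }\bv'\ne\bu.
\end{equation}
Condition \eqref{eq:qs} is known as quasisymmetry. For $p\ge2$ it is equivalent to the usual analytic definition of quasiconformality. It holds for every bi-Lipschitz bijection, and for every $C^1$ diffeomorphism whose Jacobian has a bounded condition number. The class is closed under composition and inversion. A sequence of homeomorphisms satisfying \eqref{eq:qs} with the same $\eta$, and normalized by $h_n(\mathbf 0)=\mathbf 0$ and $|h_n(\be_1)|=1$, has a subsequence converging locally uniformly to a homeomorphism of $\R^p$ that satisfies \eqref{eq:qs}. For these facts, see Heinonen (2001, Chapters 10 and 11).

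\section{Identifiability of latent extremes}\label{sec:ident}

Let $\bx=f(\bz)$ with $f$ quasiconformal. Let $\tilde f$ be any other quasiconformal map for which $\by=\tilde f^{-1}(\bx)$ has independent components. Then $\by=h(\bz)$ for the quasiconformal map $h=\tilde f^{-1}\circ f$. A feature of $\bz$ is identifiable if every such $\by$ shares it. Our first theorem concerns one source and assumes almost nothing about the others.

\begin{theorem}\label{thm:tail}
Let $z_1$ have a long right tail and be independent of $(z_2,\ldots,z_p)$, which is not almost surely constant. Let $h$ be quasiconformal and let $\by=h(\bz)$ have independent components. Then there are an index $j$, a sign $\sigma$ and a function $g$, with $g(t)\asymp t$ for large $t$, such that
\begin{equation}\label{eq:same}
\PP\big(\{z_1>t\}\,\triangle\,\{\sigma y_j>g(t)\}\big)=o\big(\PP(z_1>t)\big),\qquad t\to\infty.
\end{equation}
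In particular:
\begin{itemize}
\item[i)] The tail dependence coefficient of $z_1$ and $\sigma y_j$ equals one.
\item[ii)] If $z_1$ and $\sigma y_j$ are in domains of attraction, their extreme value indices are equal.
\end{itemize}
If several left or right tails of components of $\bz$ satisfy the hypothesis, they correspond to distinct pairs $(j,\sigma)$.
\end{theorem}

Thus all solutions of the nonlinear unmixing problem agree asymptotically on which observations are the extremes of a long-tailed source. When all tails are long, the conclusion extends to the whole space, including the regions where several sources are extreme together.

\begin{theorem}\label{thm:global}
Let $\bz$ have independent components, each with long left and right tails. Let $h$ be quasiconformal and let $h(\bz)$ have independent components. Then there are a permutation $\pi$, signs $\sigma_j$ and a constant $C$ such that, for all $\bv\in\R^p$ and all $j$,
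\[
C^{-1}(1+|v_j|)\le1+|h_{\pi(j)}(\bv)|\le C(1+|v_j|),
\]
and $\sigma_jh_{\pi(j)}(\bv)$ has the sign of $v_j$ whenever $|v_j|>C$.
\end{theorem}

This is a nonlinear counterpart of identifiability up to order, sign and scale. However large the other sources are, they cannot make $y_{\pi(j)}$ large unless $z_j$ is large. The bounded factor cannot be removed, since $h$ may act on each coordinate by an arbitrary bi-Lipschitz map. Some restriction on $h$ is also needed, since sources with positive densities can be transformed to Gaussian ones, rotated and transformed back. The next result shows that the tail condition is needed as well.

\begin{theorem}\label{thm:sharp}
Let $\bz$ have independent components.
\begin{itemize}
\item[i)] Let $z_1$ satisfy von Mises' condition, and let $z_2$ have a density that is bounded and bounded away from zero on some interval. If the right tail of $z_1$ is not long, there is a bi-Lipschitz bijection $h$ such that $\by=h(\bz)$ has the same law as $\bz$ and \eqref{eq:same}, with $t\uparrow t^*$, fails for all $j$, $\sigma$ and $g$.
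\item[ii)] Let $p=2$ and let both sources have density proportional to $\exp(-|t|^\beta)$, where $\beta\ge1$. There is a bi-Lipschitz bijection $h$ such that $\by=h(\bz)$ has the same law as $\bz$ and every pair $(\pm z_l,\pm y_j)$ has tail dependence coefficient zero.
\end{itemize}
\end{theorem}

Under the regularity conditions of part i), the extremes of a source are therefore identifiable \emph{if and only if its hazard rate tends to zero}. In the family of part ii), Theorems~\ref{thm:tail} and~\ref{thm:global} apply for every $\beta<1$, and the transition occurs at the Laplace distribution.

\section{Extreme value index estimation under nonlinear mixing}\label{sec:est}

We now return to the sample \eqref{eq:model}. The observations may lie in $\R^d$, equipped with any norm $\|\cdot\|$. Let $S=\{\pm\be_1,\ldots,\pm\be_p\}$ index the $2p$ latent tails.

\begin{assumption}\label{as:f}
The map $f:\R^p\to\R^d$ is measurable and quasi-isometric: for some $L\ge1$ and all $\bv,\bv'$,
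\[
L^{-1}|\bv-\bv'|-L\le\|f(\bv)-f(\bv')\|\le L|\bv-\bv'|+L.
\]
\end{assumption}

\begin{assumption}\label{as:z}
The sequence $(\bz_i)$ is strictly stationary and strongly mixing at a geometric rate. The components of $\bz_1$ are independent. For each $\bs\in S$, the distribution $F_\bs$ of $\bs^\top\bz_1$ is in a domain of attraction, with index $\gamma_\bs\in\R$.
\end{assumption}

No densities are required and the indices may be arbitrarily large. Let $S_+=\{\bs\in S:\gamma_\bs>0\}$. Neither $p$ nor the size of $S_+$ needs to be known.

Put $m_n=(\log n)^3$. Choose $k_n$ with $k_n/m_n\to\infty$ and $k_n/n\to0$, put $r_n=\log(n/k_n)$, and fix a small $\epsilon>0$. Write $N_i(r)=\#\{l\le n:\|\bx_l-\bx_i\|\le r\|\bx_i\|\}$. The procedure has three steps.
\begin{enumerate}
\item Call $i$ a \emph{core point} if $\|\bx_i\|\ge r_n$ and $N_i(\epsilon^2)\ge\max\{m_n,\epsilon^{3/2}N_i(\epsilon)\}$.
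\item Join two core points $i,l$ if $\|\bx_i-\bx_l\|\le\epsilon\max\{\|\bx_i\|,\|\bx_l\|\}$.
\item Call a connected component a \emph{cluster} if more than $k_n$ of its points have $\|\bx_i\|>r_n/\epsilon$.
\end{enumerate}
The first step tests the local dimension of the sample. Shrinking a ball by the factor $\epsilon$ reduces its count by a factor of order $\epsilon$ where one source is large, and of order at most $\epsilon^2$ where several are large. Because the test is local, it also finds sources whose extremes are far smaller than the largest observations.

\begin{theorem}\label{thm:cluster}
Let Assumptions~\ref{as:f} and~\ref{as:z} hold. There is $\epsilon_0>0$, depending only on $L$ and on the smallest positive index, such that the following holds for every $\epsilon\in(0,\epsilon_0)$.
\begin{itemize}
\item[i)] With probability tending to one, there is exactly one cluster $\mathcal C_\bs$ for each $\bs\in S_+$, there are no other clusters, and $\bs^\top\bz_i=|\bz_i|$ for all $i\in\mathcal C_\bs$. The cluster $\mathcal C_\bs$ contains all but $o_p(k_n)$ of the indices of the $k_n$ largest values of $\bs^\top\bz_i$.
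\item[ii)] Let $R_\bs$ be the $(k_n+1)$th largest norm in $\mathcal C_\bs$. Then
\[
\tilde\gamma_\bs:=\frac{\log R_\bs}{\log(n/k_n)}\to_p\gamma_\bs.
\]
If $\bar F_\bs(t)\asymp t^{-1/\gamma_\bs}$ for large $t$, then $\tilde\gamma_\bs-\gamma_\bs=\mathcal O_p(1/\log(n/k_n))$.
\end{itemize}
\end{theorem}

Logarithmic estimators of this kind go back to de Haan and Resnick (1980). We shall see that the rate $1/\log n$ cannot be improved under Assumption~\ref{as:f} alone. Polynomial rates become possible if the response to the source of interest, acting on its own, is asymptotically linear in size:
\begin{equation}\label{eq:axis}
\|f(t\bs)\|=c_\bs t\,\{1+\mathcal O(t^{-\kappa})\},\qquad t\to\infty,
\end{equation}
for some $c_\bs>0$ and $\kappa\in(0,1]$. This restricts $f$ on a single half-line, and the direction of $f(t\bs)$ need not converge. Let $u_n=U_\bs(n/k_n)$, and let $w_i=|\bz_i-(\bs^\top\bz_i)\bs|$ be the size of the other sources.

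\begin{theorem}\label{thm:oracle}
In the setting of Theorem~\ref{thm:cluster}, let $\bs\in S_+$ satisfy \eqref{eq:axis}. Suppose that $F_\bs$ has, for large $t$, a density with $t\phi_\bs(t)/\bar F_\bs(t)\to1/\gamma_\bs$. Assume that
\begin{equation}\label{eq:key}
\sqrt{k_n}\,\delta_n\to0,\qquad\text{where }\delta_n=u_n^{-\kappa}+\EE\min\{1,w_1/u_n\}+(\log n)^5/k_n.
\end{equation}
Then, for both $\hat\gamma=\hat\gamma_H$ and $\hat\gamma=\hat\gamma_M$,
\[
\sqrt{k_n}\,\big\{\hat\gamma(\|\bx_i\|:i\in\mathcal C_\bs)-\hat\gamma(\bs^\top\bz_i:i\le n)\big\}\to_p0.
\]
\end{theorem}

Every $\sqrt{k_n}$ limit theorem for the estimators based on the unobserved source therefore holds for the feasible ones, with the same bias and variance.

To see how strict \eqref{eq:key} is, let $\gamma^*$ be the largest positive index among the other sources. Put $\beta=\min\{\kappa,1/\gamma^*\}$, or $\beta=\kappa$ if there is no such index. We have $\EE\min\{1,w_1/u\}\le u^{-b}\EE w_1^b<\infty$ for $0<b<\beta$. Hence \eqref{eq:key} holds for $k_n=\lfloor n^\theta\rfloor$ whenever
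\begin{equation}\label{eq:range}
0<\theta<\frac{2\beta\gamma_\bs}{1+2\beta\gamma_\bs}.
\end{equation}
This range is never empty. Our last theorem shows that, in the minimax sense, no estimator can extend its upper endpoint.

\begin{theorem}\label{thm:lower}
Let $p=d=2$, let the observations be independent, and fix $\gamma>0$. Consider models in which $f$ and $f^{-1}$ are $2$-Lipschitz and the right tail of $z_1$ is exactly a multiple of a power on $[2,\infty)$. Define $\rho_n$ in one of three ways.
\begin{itemize}
\item[i)] With no further restriction, let $\rho_n=1/\log n$.
\item[ii)] Require $|f(t\bs)-t\bs|\le t^{1-\kappa}$ for all $t\ge1$ and $\bs\in S$, where $\kappa\in(0,1]$. Let $\rho_n=n^{-\kappa\gamma/(1+2\kappa\gamma)}$.
\item[iii)] Require $f$ to fix both axes pointwise and $z_2$ to have Student's distribution with $\beta\in(0,1)$ degrees of freedom. Let $\rho_n=n^{-\beta\gamma/(1+2\beta\gamma)}$.
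\end{itemize}
In each case and for all large $n$, there are two such models in which the right tail of $z_1$ has indices $\gamma$ and $\gamma_n$, with $|\gamma_n-\gamma|\asymp\rho_n$, and whose sample distributions are within total variation distance $1/2$. Thus, in one of the two models, any estimator errs by at least $|\gamma_n-\gamma|/2$ with probability at least $1/4$.
\end{theorem}

By part iii), a source with index above one makes the indices of the other sources harder to estimate, even if $f$ is known exactly on the axes.

\section{Example models}\label{sec:examples}

\subsection{Linear mixtures}

Let $f(\bz)=\boldsymbol\Omega\bz+\boldsymbol\mu$, where $\boldsymbol\Omega$ has full column rank. Then Assumption~\ref{as:f} and \eqref{eq:axis} hold with $\kappa=1$. With a $\sqrt n$-consistent unmixing estimator, the condition of Virta et al.\ (2024) reads $\theta<1-2\max_\bs\gamma_\bs$, which cannot hold if one source is Cauchy. For a Cauchy source mixed with a Student source with four degrees of freedom, \eqref{eq:range} allows $\theta<2/3$ for the first and $\theta<1/3$ for the second. When all indices are small, their range can be wider than \eqref{eq:range}, because their first stage exploits linearity. Their results also cover nonpositive indices and long memory.

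\subsection{Threshold and neural network mixtures}

A continuous bijection that is affine on each of finitely many polyhedra is bi-Lipschitz, and it is eventually affine along every ray. Assumption~\ref{as:f} and \eqref{eq:axis} again hold with $\kappa=1$. This covers continuous invertible threshold models and invertible leaky ReLU networks of any depth. The same is true of an injective linear map plus any bounded measurable function. In all these models the procedure and the range \eqref{eq:range} are the same as in the linear case.

\subsection{Mixtures that change the observed tail}

Let $\boldsymbol\Omega$ be invertible, let $\rho>0$, and put
\[
f(\bz)=(1+\|\boldsymbol\Omega\bz\|_2^2)^{(\rho-1)/2}\,\boldsymbol\Omega\bz.
\]
The condition number of the Jacobian is at most $\max\{\rho,1/\rho\}$ times that of $\boldsymbol\Omega$, so $f$ is quasiconformal. With Student sources, the extreme value index of $\|\bx\|$ is $\rho$ times the largest latent index. In one dimension the factor $\rho$ could not be separated from the latent index. For $p\ge2$, Theorem~\ref{thm:tail} shows that the law of $\bx$ determines every latent index, even if the form of $f$ is unknown.

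\section{Conclusion}\label{sec:conc}

Under mixing of bounded distortion, the extreme events and extreme value indices of long-tailed sources are properties of the observed distribution. They do not depend on which solution of the unmixing problem is chosen. Under quasi-isometric mixing, the positive indices can be estimated without solving that problem at all.

We have not constructed an estimator for the full quasiconformal class; such an estimator would have to measure the unit of length supplied by the other sources. We also do not estimate nonpositive indices. Finally, the tuning constants in Section~\ref{sec:est} were chosen for the proofs, and the behaviour of the procedure in finite samples remains to be studied.

\appendix
\section{Proofs}

Subsection~\ref{sub:aux} contains the lemmas. The remaining subsections prove the theorems in the order stated.

\subsection{Auxiliary lemmas}\label{sub:aux}

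Lemmas~\ref{lem:blowup} and~\ref{lem:ridge} use the following setting. Let $1\le q<p$. The variables $z_1,\ldots,z_q$ and the vector $\bw=(z_{q+1},\ldots,z_p)$ are mutually independent. Each of $z_1,\ldots,z_q$ has a long right tail, and $\bw$ is not constant. The homeomorphism $h$ satisfies \eqref{eq:qs}, and $\by=h(\bz)$ has independent components. Put
\[
E=\R^q\times\{\mathbf 0\},\qquad E_T=[T,\infty)^q\times\{\mathbf 0\},\qquad b(\bu,a)=|h(\bu+a\be_1)-h(\bu)|,
\]
and $b(\bu)=b(\bu,1)$. For large $T$ and $\bu\in E_T$, let $\phi(\bu)$ be the joint density of $z_1,\ldots,z_q$. By \eqref{eq:long} and a diagonal argument, there is a nondecreasing function $A(T)\to\infty$, with $A(T)^2\le T/2$, such that
\begin{equation}\label{eq:flat}
\sup\Big\{\Big|\frac{\phi(\bu+\bv)}{\phi(\bu)}-1\Big|:\bu\in E_T,\ \bv\in E,\ |\bv|\le A(T)^2\Big\}\to0,\qquad T\to\infty.
\end{equation}
Call a sequence $(\bu_n,a_n)$ \emph{admissible} if $\bu_n\in E_{T_n}$ and $a_n\le A(T_n)$ for some $T_n\to\infty$, and either $a_n\equiv1$ or $a_n\to\infty$. The first lemma describes the rescaled limits of the model along such sequences.

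\begin{lemma}\label{lem:blowup}
Let $(\bu_n,a_n)$ be admissible. Put
\[
h_n(\bv)=\frac{h(\bu_n+a_n\bv)-h(\bu_n)}{b(\bu_n,a_n)},
\]
and let $\nu_{nj}$ be the law of $(y_j-h_j(\bu_n))/b(\bu_n,a_n)$. Along a subsequence, $h_n$ converges locally uniformly to a homeomorphism $\tilde h$ satisfying \eqref{eq:qs}, and suitable multiples of $\nu_{nj}$ converge vaguely to nonzero measures $\tilde\nu_j$. Moreover:
\begin{itemize}
\item[i)] If $a_n\equiv1$, then $\prod_j\operatorname{supp}\tilde\nu_j=\tilde h(\R^q\times\operatorname{supp}\bw)$.
\item[ii)] If $a_n\to\infty$, then $\prod_j\operatorname{supp}\tilde\nu_j=\tilde h(E)=\{\bv:v_j=0\text{ for }j\in J\}$ for a set $J$ of size $p-q$.
\end{itemize}
\end{lemma}

\begin{proof}
The convergence of $h_n$ is the compactness property of Section~\ref{sec:prelim}. Let $\mu_n$ be the law of $(\bz-\bu_n)/a_n$ divided by $a_n^q\phi(\bu_n)$. By \eqref{eq:flat}, $\mu_n$ converges vaguely to a measure $\tilde\mu$. It is the product of Lebesgue measure on $\R^q$ with the law of $\bw$ in case i), and with the point mass at zero in case ii).

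By \eqref{eq:qs}, $|h_n(\bv)|\ge1/\eta(1/|\bv|)$. So for continuous compactly supported $\psi$, the functions $\psi\circ h_n$ vanish outside a common compact set and converge uniformly. Hence the image $\nu_n$ of $\mu_n$ under $h_n$ converges vaguely to the image $\tilde\nu$ of $\tilde\mu$ under $\tilde h$.

The measure $\nu_n$ is a multiple of $\bigotimes_j\nu_{nj}$. Choose continuous compactly supported $\psi_j\ge0$ with $\int\bigotimes_j\psi_j\,d\tilde\nu>0$. For each test function $\psi$ on $\R$, the quotient $\int\psi\,d\nu_{nj}/\int\psi_j\,d\nu_{nj}$ is a quotient of two $\nu_n$-integrals, and therefore converges. This defines $\tilde\nu_j$ and shows that $\tilde\nu$ is a multiple of $\bigotimes_j\tilde\nu_j$. Comparing supports gives i) and the first equality in ii).

In case ii), the set $\tilde h(E)$ is connected, so it is a product of closed intervals. It is also homeomorphic to $\R^q$. By invariance of domain, exactly $q$ of the intervals are nondegenerate, and these have no endpoints. The others equal $\{0\}$, because $\tilde h(\mathbf 0)=\mathbf 0$.
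\end{proof}

The next lemma says that an interval carrying most of the nearby mass cannot drift.

\begin{lemma}\label{lem:chain}
Let $\nu$ be a finite measure on $\R$. For $l=0,\ldots,N$, let $I_l$ and $I_l^*$ be the closed intervals with centre $c_l$ and radii $r_l$ and $40r_l$. Suppose that $2\nu(I_l)>\nu(I_l^*)$ for all $l$, and that consecutive centres differ by at most $\min_lr_l$. Then $|c_N-c_0|\le8\max_lr_l$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $r=\max_lr_l$, and let $l\le l'$ be the first and last indices whose radius is at least $r/4$. If $l<l'$, the induction hypothesis for $l,\ldots,l'-1$ gives $|c_l-c_{l'}|\le9r$. Hence $I_l\cup I_{l'}$ lies in both $I_l^*$ and $I_{l'}^*$. If $I_l$ and $I_{l'}$ were disjoint, each would have greater mass than the other. So they meet, and $|c_l-c_{l'}|\le2r$.

If $l>0$, the induction hypothesis for $0,\ldots,l-1$ gives $|c_0-c_l|\le8r/4+r=3r$. Likewise $|c_{l'}-c_N|\le3r$. Adding the three bounds proves the claim.
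\end{proof}

The following lemma is the main step towards Theorems~\ref{thm:tail} and~\ref{thm:global}.

\begin{lemma}\label{lem:ridge}
There is a set $J$ of size $p-q$ such that $h_j$ is bounded on $E_0$ for each $j\in J$. Moreover,
\begin{equation}\label{eq:coarse}
1+|h(\bv)-h(\bu)|\asymp1+|\bv-\bu|,\qquad\bu\in E_0,\ \bv\in\R^p.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the set $J$.} Define the continuous functions
\[
o_j(\bu,a)=\max_{\bv\in E,\,|\bv|\le1}\frac{|h_j(\bu+a\bv)-h_j(\bu)|}{b(\bu,a)}.
\]
In case ii) of Lemma~\ref{lem:blowup}, $o_j(\bu_n,a_n)\to0$ for $j\in J$. For $j\notin J$ the limit is at least $1/\eta(1)$. Indeed, $\tilde h(E)$ contains the $j$th axis, while $|\tilde h(\bv)|\ge1/\eta(1)$ for $|\bv|\ge1$. Also, for $j\in J$, the measure $\tilde\nu_j$ is concentrated at zero.

Consequently there are $T_0$ and $a_0\le A(T_0)$ such that, at every point $(\bu,a)$ of
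\[
\mathcal D=\bigcup_{T\ge T_0}E_T\times[a_0,A(T)],
\]
exactly $p-q$ of the numbers $o_j(\bu,a)$ are below $1/(2\eta(1))$, the others are above it, and the former indices satisfy
\begin{equation}\label{eq:peak}
2\,\PP\big(|y_j-h_j(\bu)|\le b(\bu,a)\big)>\PP\big(|y_j-h_j(\bu)|\le40\,b(\bu,a)\big).
\end{equation}
Otherwise, counterexamples for increasing $T_0$ and $a_0$ would form an admissible sequence contradicting Lemma~\ref{lem:blowup}. The set $\mathcal D$ is connected, so these $p-q$ indices form the same set $J$ throughout $\mathcal D$.

\emph{Step 2: no drift.} Let $\bu,\bu'\in E_{T_0}$ and $j\in J$. Take a fine partition of the segment $[\bu,\bu']$. Apply Lemma~\ref{lem:chain} to the law of $y_j$, with centres $h_j(\cdot)$ and radii $b(\cdot,a_0)$ at the partition points. By \eqref{eq:peak} and the bound $b(\cdot,a_0)\le\eta(a_0)b(\cdot)$,
\begin{equation}\label{eq:drift}
|h_j(\bu)-h_j(\bu')|\le8\eta(a_0)\max_{[\bu,\bu']}b.
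\end{equation}

\emph{Step 3: $b\asymp1$ on $E_T$ for some $T$.} Suppose not, and put $a_n=A(n)$. Then each $E_n$ contains a segment on which $\max b>\eta(a_n)\min b$. Let $\bu_n$ maximize $b$ on this segment, and put $b_n=b(\bu_n)$. By \eqref{eq:qs}, the function $b(\cdot,a_n)$ is smaller than $b_n$ at the minimizer. At $\bu_n$ it is at least $b_n/\eta(1/a_n)$, which exceeds $b_n$ for large $n$. So the segment contains a point $\bu_n'$ with
\[
b(\bu_n',a_n)=b_n=b(\bu_n,1).
\]
By \eqref{eq:drift}, $|h_j(\bu_n)-h_j(\bu_n')|\le Cb_n$ for $j\in J$.

Apply Lemma~\ref{lem:blowup}~ii) to $(\bu_n',a_n)$. These pairs eventually lie in $\mathcal D$, so the resulting index set is $J$. For $j\in J$, multiples of the law of $(y_j-h_j(\bu_n'))/b_n$ therefore converge to a point mass. Along a further subsequence, the same holds with $\bu_n$ in place of $\bu_n'$.

Now apply Lemma~\ref{lem:blowup}~i) to $(\bu_n,1)$. Two nonzero vague limits of multiples of one sequence of measures are proportional. So $\tilde\nu_j$ is a point mass for every $j\in J$, and $\tilde h(\R^q\times\operatorname{supp}\bw)$ lies in an affine plane $\Pi$ of dimension $q$. For each $\bw_0\in\operatorname{supp}\bw$, the set $\tilde h(\R^q\times\{\bw_0\})$ is closed. It is open in $\Pi$ by invariance of domain, and hence equals $\Pi$. Since $\operatorname{supp}\bw$ has at least two points, this contradicts the injectivity of $\tilde h$.

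\emph{Step 4: conclusion.} Take $T\ge T_0$ as in Step 3. By \eqref{eq:drift}, $h_j$ is bounded on $E_T$ for $j\in J$. Let $\bu\in E_T$ and let $N\ge1$ be an integer. The triangle inequality gives $b(\bu,N)\le CN$.

For the reverse bound, consider the images under $h$ of the $(N+1)^q$ points $\bu+\bv$ with $\bv\in\{0,\ldots,N\}^q\times\{\mathbf 0\}$. By \eqref{eq:qs}, they are separated by at least $\inf_{E_T}b/\eta(1)$ and lie within $\eta(1)b(\bu,N)$ of $h(\bu)$. Their coordinates in $J$ are bounded. Comparing volumes gives $N^q\le C\{1+b(\bu,N)\}^q$. Thus $1+b(\bu,N)\asymp N$.

If $|\bv-\bu|\ge1$ and $N=\lceil|\bv-\bu|\rceil$, then \eqref{eq:qs} gives $|h(\bv)-h(\bu)|\asymp b(\bu,N)$. If $|\bv-\bu|\le1$, then $|h(\bv)-h(\bu)|\le C$. This proves \eqref{eq:coarse} for $\bu\in E_T$. Finally, each point of $E_0$ is within distance $T$ of a point of $E_T$, and their images are then within a bounded distance. Both claims therefore extend to $E_0$.
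\end{proof}

The last lemma is used for estimation. Write $N(B)=\#\{i\le n:\bz_i\in B\}$, $Q(\bv,r)=\{\bv':|\bv'-\bv|\le r|\bv|\}$ and $\mathcal M(\bv,r)=\EE N(Q(\bv,r))$.

\begin{lemma}\label{lem:count}
Under Assumption~\ref{as:z}, uniformly over Borel sets $B$,
\begin{equation}\label{eq:var}
\operatorname{Var}N(B)\le C(\log n)\{\EE N(B)+1\}.
\end{equation}
For fixed $r\in(0,1)$ and $K>0$, with probability tending to one,
\[
\tfrac12\mathcal M(\bv,r/2)-\tfrac12m_n\le N(Q(\bv,r))\le2\mathcal M(\bv,2r)+\tfrac12m_n\qquad\text{for all }1\le|\bv|\le n^K.
\]
\end{lemma}

\begin{proof}
The covariance of two indicators at lag $l$ is bounded both by $\PP(\bz_1\in B)$ and by the $l$th mixing coefficient. Use the first bound for $l\le C\log n$ and the second for larger $l$. This gives \eqref{eq:var}. By Chebyshev's inequality,
\[
\PP\big(|N(B)-\EE N(B)|>\tfrac12\{\EE N(B)+m_n\}\big)\le C(\log n)/m_n.
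\]
There is a set of $\mathcal O(\log n)$ points $\bv'$ such that each $\bv$ in the stated range has $|\bv-\bv'|\le r|\bv|/10$ for one of them. For this $\bv'$,
\[
Q(\bv,r/2)\subset Q(\bv',3r/4)\subset Q(\bv,r)\subset Q(\bv',3r/2)\subset Q(\bv,2r).
\]
A union bound over the cubes centred at the points $\bv'$ finishes the proof, as $(\log n)^2/m_n\to0$.
\end{proof}

\subsection{Identifiability}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Apply Lemma~\ref{lem:ridge} with $q=1$, and let $j$ be the index outside $J$. For large $t$ we have $|h_j(t\be_1)|\asymp t$, so $h_j(t\be_1)$ eventually has a constant sign $\sigma$. Put $g(t)=\sigma h_j(t\be_1)$. This function is continuous and tends to infinity. By \eqref{eq:coarse}, $1+|g(t')-g(t)|\asymp1+|t'-t|$ for $t,t'\ge0$. Considering the largest $t'$ with $g(t')=g(t)+K$, we obtain
\begin{equation}\label{eq:mono}
g(t')>g(t)+K\qquad\text{whenever }t,K\ge0\text{ and }t'>t+C(1+K).
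\end{equation}

Let $A_t=\{z_1>t\}$ and $B_t=\{\sigma y_j>g(t)\}$, and fix a large $K$. If $z_1\ge0$ and $|\bw|\le K$, then $|\by-h(z_1\be_1)|\le C(1+K)$. By \eqref{eq:mono}, there is a constant $K'$ such that
\[
A_{t+K'}\cap\{|\bw|\le K\}\subset A_t\cap B_t.
\]
Conversely, on $B_t$ there is $t'>t$ with $g(t')=\sigma y_j$. If also $\max_{l\ne j}|y_l|\le K$, then $|\by-h(t'\be_1)|\le K+C$, and \eqref{eq:coarse} bounds $|\bz-t'\be_1|$. After enlarging $K'$,
\[
B_t\cap\{\max_{l\ne j}|y_l|\le K\}\subset A_{t-K'}.
\]
In each inclusion, the two events on the left are independent. Since $\PP(A_{t\pm K'})/\PP(A_t)\to1$,
\[
\liminf_{t\to\infty}\frac{\PP(A_t\cap B_t)}{\PP(A_t)}\ge\PP(|\bw|\le K),\qquad
\limsup_{t\to\infty}\frac{\PP(B_t)}{\PP(A_t)}\le\frac1{\PP(\max_{l\ne j}|y_l|\le K)}.
\]
Letting $K\to\infty$ proves \eqref{eq:same}.

For i), fix $\theta\in(0,1)$ and choose $t$ with $\PP(A_t)=\theta v$. For small $v$ we have $\PP(B_t)\le v$. Both variables then exceed their $(1-v)$-quantiles on $A_t\cap B_t$, which has probability $(\theta+o(1))v$. Let $\theta\uparrow1$. Claim ii) follows from \eqref{eq:logindex}, since $\PP(B_t)/\PP(A_t)\to1$ and $g(t)\asymp t$.

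Finally, the image of the half-axis $[0,\infty)\be_1$ is at finite Hausdorff distance from $[0,\infty)\sigma\be_j$. If two half-axes gave the same pair $(j,\sigma)$, then by \eqref{eq:coarse} they would be at finite Hausdorff distance from each other, and hence equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By the preceding proof, the image of each half-axis $\ell$ is at finite Hausdorff distance from a half-axis $\psi(\ell)$, and $\psi$ permutes the $2p$ half-axes.

Let $H_j=\{\bv:v_j=0\}$ and $H=\bigcup_jH_j$. After reordering and changing signs, Lemma~\ref{lem:ridge} with $q=p-1$ applies to each facet of each orthant. These facets cover $H$. So \eqref{eq:coarse} holds for all $\bu\in H$, and there is $C_0$ such that on each facet some coordinate of $h$ is bounded by $C_0$ in absolute value.

We first show that $\psi$ preserves pairs of opposite half-axes. For an open orthant $O$, put $O^*=\{\bv\in O:\min_j|v_j|>C_0\}$. The set $h^{-1}(O^*)$ is connected and misses $H$, so it lies in a single orthant $O'$. If $\psi(\ell)$ is an edge of $O$, then $h(\ell)$ stays within a bounded distance of $O^*$. By \eqref{eq:coarse}, $\ell$ stays within a bounded distance of $O'$, and is thus an edge of $O'$. Two distinct half-axes are edges of a common orthant exactly when they are not opposite. Hence $\psi^{-1}$ maps non-opposite pairs to non-opposite pairs. As it permutes the finite set of all pairs, it also preserves opposite pairs.

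After composing $h$ with a signed permutation, we may therefore assume that $\psi$ is the identity. A facet in $H_j$ contains, for each $l\ne j$, a half-axis on which $h_l$ is unbounded. The bounded coordinate on this facet must then be $h_j$. So $|h_j|\le C_0$ on $H_j$.

The set $h^{-1}(\{v_j>C_0\})$ is connected, misses $H_j$, and contains $t\be_j$ for large $t$. It therefore lies in $\{v_j>0\}$. Likewise $h^{-1}(\{v_j<-C_0\})\subset\{v_j<0\}$. By continuity, every line parallel to $\be_j$ meets $h(H_j)$. It follows that the distance from $h(\bv)$ to $h(H_j)$ differs from $|h_j(\bv)|$ by at most $C_0$. Taking the infimum over $\bu\in H_j$ in \eqref{eq:coarse} gives $1+|h_j(\bv)|\asymp1+|v_j|$. The statement about signs follows from this and the two inclusions above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
i) Let $a=\bar F/\phi$ for the law of $z_1$. Since the tail is not long, there are $t_n\uparrow t^*$ with $a(t_n)$ bounded. Let $I$ be a bounded interval on which the density of $z_2$ is bounded above and below. Put $I_n=[t_n,t_n+\theta a(t_n)]$ for a small fixed $\theta>0$. Recall that $a'$ is bounded near $t^*$, that $(\log\bar F)'=-1/a$, and that $(\log\phi)'=-(1+a')/a$. So for small $\theta$, the interval $I_n$ lies below $t^*$ and is shorter than $I$. Moreover, uniformly in $n$, $\phi\asymp\phi(t_n)$ on $I_n$ and $\PP(z_1\in I_n)\asymp\bar F(t_n)$. Passing to a subsequence, we make the $I_n$ disjoint.

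Define a map of the unit square by rotating each circle about the centre through an angle that depends smoothly on the radius. The angle is $\pi$ for radii up to $1/4$ and zero for radii from $1/2$ on. This map is bi-Lipschitz, preserves area and fixes the boundary.

Cut $I_n\times I$ into rectangles $I_n\times I'$ with side ratio in $[1,2]$. The conditional distribution functions of $z_1$ and $z_2$ identify each rectangle with the unit square under the uniform law. Transfer the above map to each rectangle in this way. Let $h$ act so on the first two coordinates, as the identity outside the rectangles, and as the identity on the other coordinates. The pieces are uniformly bi-Lipschitz and fix their boundaries, so $h$ is bi-Lipschitz. It preserves the law of $\bz$.

Suppose that \eqref{eq:same} holds. We have $\{z_1>t_n\}=\{y_1>t_n\}$. This event is independent of $y_j$ for $j\ne1$ and is disjoint from small left tail events of $y_1$. So $j=1$ and $\sigma=1$. The events $\{y_1>g(t)\}$ and $\{y_1>t\}$ are nested and have asymptotically equal probabilities. Hence $\PP(z_1>t,\,y_1\le t)=o(\bar F(t))$. But when $t$ is the conditional median of $z_1$ on $I_n$, this probability is at least $(\pi/32)\PP(z_1\in I_n)\PP(z_2\in I)\asymp\bar F(t)$. This is a contradiction.

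ii) Parametrize the curve $|v_1|^\beta+|v_2|^\beta=1$ as $\omega(\theta)$, $\theta\in\R/\mathbb Z$, where $\theta$ is the fraction of the enclosed area swept out from $\be_1$. The curve is convex, so increments of $\theta$ are comparable to arc length. Hence $h(r\omega(\theta))=r\omega(\theta+1/8)$, $r\ge0$, is bi-Lipschitz. Lebesgue measure is proportional to $r\,dr\,d\theta$ and the density of $\bz$ depends only on $r$, so $h$ preserves the law of $\bz$.

Write $\bz=r\omega(\theta)$. Given that $\pm z_l$ exceeds a level tending to infinity, $\theta$ converges in probability to a multiple of $1/4$, because the other coordinate keeps its law. Given the same for $\pm y_j$, the angle $\theta+1/8$ converges to a multiple of $1/4$. The intersection of two such events of probability $v$ therefore has probability $o(v)$.
\end{proof}

\subsection{Convergence of the estimators}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
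Put $\Lambda=4L^2$ and $t_i=|\bz_i|$. Each source has a finite moment of some positive order, so $\max_it_i\le n^K$ with probability tending to one for large $K$. We work on this event and on the events of Lemma~\ref{lem:count} for the finitely many radii used below.

Let $\|\bx_i\|\ge r_n$ and $r\in\{\epsilon,\epsilon^2\}$. For large $n$, Assumption~\ref{as:f} gives $t_i/(2L)\le\|\bx_i\|\le2Lt_i$ and
\begin{equation}\label{eq:balls}
\bz_l\in Q(\bz_i,2r/\Lambda)\ \Longrightarrow\ \|\bx_l-\bx_i\|\le r\|\bx_i\|\ \Longrightarrow\ \bz_l\in Q(\bz_i,\Lambda r/2).
\end{equation}
By Lemma~\ref{lem:count}, $\mathcal M(\bz_i,r/\Lambda)\ge3m_n$ implies $N_i(r)\ge m_n$, and $N_i(r)\ge m_n$ implies
\begin{equation}\label{eq:NM}
\tfrac13\mathcal M(\bz_i,r/\Lambda)\le N_i(r)\le4\mathcal M(\bz_i,\Lambda r).
\end{equation}

\emph{Step 1: core points lie near heavy half-axes.} Take $\epsilon\le1/(4\Lambda^2)$. For a core point, \eqref{eq:NM} gives
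\[
\mathcal M(\bz_i,\Lambda\epsilon^2)/\mathcal M(\bz_i,\epsilon/\Lambda)\ge\epsilon^{3/2}/12.
\]
By independence, the left side is a product of $p$ ratios of interval probabilities, each at most one. Consider a coordinate with $\bs^\top\bz_i=vt_i$, where $v\in[\epsilon/\Lambda,1]$. In units of $t_i$, its smaller interval is $[v-\Lambda\epsilon^2,v+\Lambda\epsilon^2]$. Its larger interval contains $[v-\epsilon/(2\Lambda),v-\epsilon/(4\Lambda)]$, which lies between $\epsilon/(2\Lambda)$ and the smaller interval.

If $\gamma_\bs\le0$, the ratio tends to zero uniformly, by the facts in Section~\ref{sec:prelim}. If $\gamma_\bs>0$, the limiting Pareto density is decreasing, so the ratio is at most $8\Lambda^2\epsilon+o(1)\le9\Lambda^2\epsilon$. Choose $\epsilon$ so small that $81\Lambda^4\epsilon^2<\epsilon^{3/2}/12$. Then a core point has exactly one such coordinate, and its index is positive. Thus each core point has a \emph{type} $\bs\in S_+$ with
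\[
\bs^\top\bz_i=t_i,\qquad|\bz_i-t_i\bs|\le\epsilon t_i/\Lambda.
\]
By \eqref{eq:balls}, core points of different types are never joined.

\emph{Step 2: points very near a heavy half-axis are core points.} Fix $\bs\in S_+$, and put $\alpha=1/\gamma_\bs$ and $T_n=U_\bs(n/(Dm_n))$ for a large constant $D$. We may assume that $T_n\le n^K$. Call $i$ \emph{good} if
\[
2Lr_n\le t_i\le T_n,\qquad|\bz_i-t_i\bs|\le\epsilon^2t_i/(2\Lambda).
\]
For such $i$ we have $\|\bx_i\|\ge r_n$. In each coordinate other than that of $\bs$, the cube $Q(\bz_i,\epsilon^2/\Lambda)$ covers an interval about zero whose radius tends to infinity. If $\epsilon$ is small in terms of $\alpha$ and $\Lambda$, regular variation therefore gives
\[
\mathcal M(\bz_i,\epsilon^2/\Lambda)\ge\alpha\epsilon^2n\bar F_\bs(t_i)/\Lambda,\qquad\mathcal M(\bz_i,\Lambda\epsilon)\le3\alpha\Lambda\epsilon\,n\bar F_\bs(t_i).
\]
For large $D$ the first quantity exceeds $3m_n$. Then $N_i(\epsilon^2)\ge m_n$, and \eqref{eq:NM} gives $N_i(\epsilon^2)/N_i(\epsilon)\ge\epsilon/(36\Lambda^2)\ge\epsilon^{3/2}$ for small $\epsilon$. So good points are core points.

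\emph{Step 3: connectivity.} Let $t\in[3Lr_n,T_n/2]$. For large $D$, Lemma~\ref{lem:count} shows that each cube $Q(t\bs,\epsilon^2/(4\Lambda))$ contains a sample point, and such a point is good. By \eqref{eq:balls}, the points for $t$ and $t'$ are joined if $|t-t'|\le\epsilon^2t/(4\Lambda)$. A core point of type $\bs$ with $t_i$ in this range is joined to the point for $t=t_i$. Hence all these core points lie in one component $\mathcal C_\bs$.

Any other component of type $\bs$ consists of points with $t_i<3Lr_n$ or $t_i>T_n/2$. The former have $\|\bx_i\|\le r_n/\epsilon$. The number of the latter is $\mathcal O_p(m_n)=o_p(k_n)$. With probability tending to one, no such component is a cluster.

\emph{Step 4: the largest points.} Put $y_i=\bs^\top\bz_i$. Since $r_n=o(u_n)$, every $i\notin\mathcal C_\bs$ with $y_i>u_n/2$ belongs to one of the sets
\[
\mathcal A_1=\{i:y_i>T_n/2\},\qquad\mathcal A_2=\{i:y_i>u_n/2,\ w_i>\epsilon^2u_n/(4\Lambda)\}.
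\]
By the independence of $y_i$ and $w_i$,
\begin{equation}\label{eq:lost}
\EE\#\mathcal A_1=\mathcal O(m_n),\qquad\EE\#\mathcal A_2=\mathcal O\big(k_n\EE\min\{1,w_1/u_n\}\big)=o(k_n).
\end{equation}
By \eqref{eq:var}, for every $\lambda>0$,
\begin{equation}\label{eq:lln}
k_n^{-1}\#\{i:y_i>\lambda u_n\}\to\lambda^{-\alpha}\qquad\text{in }L^2.
\end{equation}
So with probability tending to one, $\mathcal C_\bs$ has more than $k_n$ points with $y_i>u_n/2$ and fewer than $k_n$ with $y_i>2u_n$. It is then a cluster, and $u_n/(4L)\le R_\bs\le4Lu_n$. Together with \eqref{eq:lost}, this proves i). It also gives $\log R_\bs=\log U_\bs(n/k_n)+\mathcal O_p(1)$, which proves ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We keep the notation and the event of the preceding proof, and write $k,u,\gamma$ for $k_n,u_n,\gamma_\bs$. Let $R_i=\|\bx_i\|/c_\bs$ for $i\in\mathcal C_\bs$, and $R_i=0$ otherwise. Put
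\[
\xi_i=\log\max\{1,2y_i/u\},\qquad\hat\xi_i=\log\max\{1,2R_i/u\}.
\]
For $i\in\mathcal C_\bs$, we have $R_i\asymp y_i$ and, by \eqref{eq:axis}, $|R_i-y_i|\le C(y_i^{1-\kappa}+w_i)$. So there is $c_0\in(0,1/2)$ such that $\xi_i=\hat\xi_i=0$ unless $y_i>c_0u$, in which case
\begin{equation}\label{eq:di}
|\log(R_i/y_i)|\le d_i:=C\big(u^{-\kappa}+\min\{1,w_i/u\}\big).
\end{equation}
The variable $d_i$ is bounded, independent of $y_i$, and has mean $\mathcal O(\delta_n)$. For $i\notin\mathcal C_\bs$, we have $\xi_i=\hat\xi_i=0$ unless $i\in\mathcal A_1\cup\mathcal A_2$. On $\mathcal A_2$, the variable $d_i$ is bounded away from zero. Hence, for $a=1,2$,
\[
\sum_i|\xi_i^a-\hat\xi_i^a|\le C\sum_id_i(1+\xi_i)^2\mathbf 1\{y_i>c_0u\}+C(\log n)^2\,\#\mathcal A_1=\mathcal O_p(k\delta_n),
\]
by Potter's bound and \eqref{eq:lost}. Sorting two vectors does not increase their $\ell_1$ distance. Thus the averages of the $k$ largest values of $\xi_i^a$ and of $\hat\xi_i^a$ differ by $\mathcal O_p(\delta_n)=o_p(k^{-1/2})$.

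Next we compare the $(k+1)$th largest values, denoted by $\xi^*$ and $\hat\xi^*$. Fix $\theta>0$. For integers $|l|\le\log n$, put
\[
\lambda_l=\log2+l\theta/\sqrt k,\qquad V_l=\#\{i:\xi_i>\lambda_l\},\qquad\hat V_l=\#\{i:\hat\xi_i>\lambda_l\}.
\]
Condition \eqref{eq:key} implies $(\log n)^5=o(\sqrt k)$. The density condition then gives $\EE(V_l-V_{l+1})=(1+o(1))\theta\sqrt k/\gamma$ uniformly in $l$. By \eqref{eq:di},
\[
|V_l-\hat V_l|\le\#\mathcal A_1+\#\mathcal A_2+\#\{i:y_i>0,\ |\log(2y_i/u)-\lambda_l|\le d_i\}.
\]
The first two terms are $o_p(\sqrt k)$ by \eqref{eq:lost}. The density of $\log(2y_i/u)$ is $\mathcal O(k/n)$ on bounded sets, so the last term has mean $\mathcal O(k\delta_n)=o(\sqrt k)$.

Apply \eqref{eq:var} and Chebyshev's inequality to this last term and to $V_l-V_{l+1}$. A deviation of order $\sqrt k$ has probability $\mathcal O((\log n)/\sqrt k)$ for each $l$. By a union bound, with probability tending to one and for all $l$,
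\[
V_l-V_{l+1}\ge\frac{\theta\sqrt k}{2\gamma}\qquad\text{and}\qquad|V_l-\hat V_l|\le\frac{\theta\sqrt k}{2\gamma}.
\]
Also $V_0-k=\mathcal O_p(\sqrt{k\log n})$ by \eqref{eq:var}. So, with probability tending to one, there is $|l|\le\log n-2$ with $V_l>k\ge V_{l+1}$. Then $\hat V_{l-1}>k\ge\hat V_{l+2}$, and both $\xi^*$ and $\hat\xi^*$ lie in $(\lambda_{l-1},\lambda_{l+2}]$. Since $\theta$ is arbitrary, $\xi^*-\hat\xi^*=o_p(k^{-1/2})$. Both converge to $\log2$, so the truncation in $\xi_i$ and $\hat\xi_i$ does not affect the $k+1$ largest values.

The statistics $M^{(1)}$ and $M^{(2)}$ are polynomials in the two averages and the $(k+1)$th largest value, all of which are $\mathcal O_p(1)$. Their versions for the two samples therefore differ by $o_p(k^{-1/2})$. This proves the claim for the Hill estimator. For the latent sample,
\[
M^{(a)}=\int_0^\infty ax^{a-1}\,k^{-1}\#\{i:\xi_i>\xi^*+x\}\,dx\ \to_p\ a!\,\gamma^a,
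\]
by \eqref{eq:lln}, monotonicity and Potter's bound. The moment estimator is a smooth function of $(M^{(1)},M^{(2)})$ near $(\gamma,2\gamma^2)$, which proves the remaining claim.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\beta=0$ in case i) and $\beta=\kappa$ in case ii). In these two cases the law of $z_2$ is arbitrary and fixed. Let $\alpha=1/\gamma$, $u=n^{1/(\alpha+2\beta)}$ and $\delta=c\rho_n$, where $c\in(0,1)$ is small. The constants below do not depend on $c$ or $n$.

Let $\phi$ be a smooth positive density with $\bar F(t)=t^{-\alpha}/2$ for $t\ge1$. The first model has $z_1\sim\phi$ and the identity as its mixing map. Let $\chi$ be a smooth function equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Define $D=G=0$ on $(-\infty,1]$ and, for $t>1$,
\[
D(t)=\bar F(t)\{(u/t)^\delta-1\}\{1-\chi(t)\},\qquad G(t)=D(t)\chi(t/u).
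\]
Since $\delta\log u$ is bounded, the derivatives of orders $a=0,1,2$ satisfy
\begin{equation}\label{eq:DG}
|D^{(a)}(t)|+|G^{(a)}(t)|\le C\delta\{1+|\log(u/t)|\}\,t^{-\alpha-a},\qquad t\ge1.
\end{equation}
On $[1,2u]$ the right side is at most $Cc\,t^{-\alpha-a-\beta}$. So for small $c$ and $\tau\in[0,1]$, the function $\bar F+D-\tau G$ is a survival function with positive density $\phi_\tau=\phi-D'+\tau G'$. On $[1,2u]$, which contains the support of $G$, we have $\phi_\tau\asymp t^{-\alpha-1}$ and $|\phi_\tau'|\le Ct^{-\alpha-2}$. Hence, for $a=0,1$,
\begin{equation}\label{eq:ratio}
|(G/\phi_\tau)^{(a)}|\le Cc\,t^{1-\beta-a},\qquad|(G'/\phi_\tau)^{(a)}|\le Cc\,t^{-\beta-a}.
\end{equation}

The second model has $z_1\sim\phi_0$. Its survival function is $u^\delta t^{-\alpha-\delta}/2$ on $[2,\infty)$, so $\gamma_n=1/(\alpha+\delta)$. We construct its mixing map $f$ so that $f(\bz)$ has independent components, the first with density $\phi_1$ and the second with the law of $z_2$. The map is the time-one flow of a vector field on the $(t,w)$-plane.

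In cases i) and ii), take the field $(-G/\phi_\tau,0)$. It solves the continuity equation for $\phi_\tau$, since $\partial_\tau\phi_\tau=G'$. By \eqref{eq:ratio} it is $Cc$-Lipschitz. Its flow fixes the points with $t\le1$ and moves the others by at most $Cc\,t^{1-\beta}$, as case ii) requires.

In case iii), let $\psi$ be the Student density, let $P(w)=\int_0^w\psi$, and put $\Psi(t,w)=G(t)P(w)\chi(w/t)$ for $t>1$ and $\Psi=0$ otherwise. Take the field
\[
(v_1,v_2)=\frac{(-G\psi+\partial_w\Psi,\ -\partial_t\Psi)}{\phi_\tau\psi}.
\]
The numerator has divergence $-G'\psi$, so the field solves the continuity equation for $\phi_\tau(t)\psi(w)$. Explicitly,
\begin{align*}
v_1&=\frac G{\phi_\tau}\Big\{\chi(w/t)-1+\frac{P(w)}{t\psi(w)}\chi'(w/t)\Big\},\\
v_2&=-\frac{P(w)}{\psi(w)}\Big\{\frac{G'}{\phi_\tau}\chi(w/t)-\frac G{\phi_\tau}\,\frac w{t^2}\chi'(w/t)\Big\}.
\end{align*}
The field vanishes when $w=0$ or $t\le1$, so its flow fixes both axes. For $t\ge1$ and $|w|\le2t$, we have $|P/\psi|\le Ct^{1+\beta}$ and $|(P/\psi)'|\le Ct^\beta$. The expression in braces in $v_1$ is thus $\mathcal O(t^\beta)$, with gradient $\mathcal O(t^{\beta-1})$. By \eqref{eq:ratio}, the one in $v_2$ is $\mathcal O(ct^{-\beta})$, with gradient $\mathcal O(ct^{-1-\beta})$, and it vanishes for $|w|>2t$. The product rule and \eqref{eq:ratio} show that this field is also $Cc$-Lipschitz.

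In all three cases, Gronwall's inequality shows that $f$ and $f^{-1}$ are $e^{Cc}$-Lipschitz, and $e^{Cc}\le2$ for small $c$. The laws of one observation under the two models differ only in the first factor, which is $\phi$ or $\phi_1$. These densities agree on $(-\infty,u]$. By \eqref{eq:DG}, their chi-square divergence satisfies
\[
\int\frac{(\phi_1-\phi)^2}{\phi}\le C\delta^2\int_u^\infty\{1+\log(t/u)\}^2\phi(t)\,dt\le C\delta^2u^{-\alpha}\le\frac{Cc^2}n.
\]
The divergence between the sample distributions is then at most $e^{Cc^2}-1$, and their total variation distance is at most $1/2$ for small $c$. The bound for estimators is the usual two-point argument.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Avella Medina, M., R. A. Davis and G. Samorodnitsky (2024). Spectral learning of multivariate extremes. \emph{Journal of Machine Learning Research} 25. arXiv:2111.07799.

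Barin-Pacela, V., K. Ahuja, S. Lacoste-Julien and P. Vincent (2024). On the identifiability of quantized factors. In \emph{Conference on Causal Learning and Reasoning}.

Buchholz, S., M. Besserve and B. Sch\"olkopf (2022). Function classes for identifiable nonlinear independent component analysis. In \emph{Advances in Neural Information Processing Systems} 35.

Buchholz, S. and B. Sch\"olkopf (2024). Robustness of nonlinear representation learning. In \emph{International Conference on Machine Learning}. arXiv:2503.15355.

Comon, P. (1994). Independent component analysis, a new concept? \emph{Signal Processing} 36, 287--314.

de Haan, L. and A. Ferreira (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

de Haan, L. and S. I. Resnick (1980). A simple asymptotic estimate for the index of a stable distribution. \emph{Journal of the Royal Statistical Society B} 42, 83--87.

Dekkers, A. L. M., J. H. J. Einmahl and L. de Haan (1989). A moment estimator for the index of an extreme-value distribution. \emph{Annals of Statistics} 17, 1833--1855.

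Ester, M., H.-P. Kriegel, J. Sander and X. Xu (1996). A density-based algorithm for discovering clusters in large spatial databases with noise. In \emph{Proceedings of KDD}, 226--231.

Hall, P. and A. H. Welsh (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Annals of Statistics} 12, 1079--1084.

Heinonen, J. (2001). \emph{Lectures on Analysis on Metric Spaces}. Springer.

Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. \emph{Annals of Statistics} 3, 1163--1174.

Hyv\"arinen, A., I. Khemakhem and R. Monti (2024). Identifiability of latent-variable and structural-equation models: from linear to nonlinear. \emph{Annals of the Institute of Statistical Mathematics} 76. arXiv:2302.02672.

Hyv\"arinen, A. and P. Pajunen (1999). Nonlinear independent component analysis: existence and uniqueness results. \emph{Neural Networks} 12, 429--439.

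Jan{\ss}en, A. and P. Wan (2020). $k$-means clustering of extremes. \emph{Electronic Journal of Statistics} 14, 1211--1233.

Le Donne, E. and X. Xie (2016). Rigidity of fiber-preserving quasisymmetric maps. \emph{Revista Matem\'atica Iberoamericana} 32. arXiv:1501.02391.

Manring, I. and K. Huang (2026). Kinks vs.\ smoothness: identifiability of real analytic nICA for Laplace-like sources. arXiv:2609.21926.

Moser, J. (1965). On the volume elements on a manifold. \emph{Transactions of the American Mathematical Society} 120, 286--294.

Nelson, W., M. Fumero, T. Karaletsos and F. Locatello (2026). Statistical and structural identifiability in representation learning. arXiv:2603.11970.

Virta, J., N. Lietz\'en, L. Viitasaari and P. Ilmonen (2024). Latent model extreme value index estimation. \emph{Journal of Multivariate Analysis} 202, 105300. arXiv:2003.10330.
\par}

\end{document}
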